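\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the Treves criterion]{On the Treves criterion for the Gelfand--Dickey and Dubrovin--Zhang hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
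We characterize the first integrals of all Gelfand--Dickey hierarchies, and of the Dubrovin--Zhang hierarchy of any semi-simple cohomological field theory, by the vanishing of their residues on certain Laurent series. Such a criterion was discovered by Treves for the KdV hierarchy. Its extension to higher orders was proposed by Dickey, who obtained necessary conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Treves criterion}
Let $P$ be a polynomial in $w,w_x,w_{xx},\dots$. It is called a \emph{conserved density}, or the density of a first integral, of the KdV equation
\begin{align}\label{eq:KdV}
w_t=ww_x+\tfrac1{12}w_{xxx}
\end{align}
if $\p_tP$ is the $x$-derivative of another differential polynomial. For a Laurent series $f(x)$, let $\Res f$ denote the coefficient of $x^{-1}$. Treves proved in~\cite{Tre01} that $P$ is conserved if and only if
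\begin{align}\label{eq:Treves}
\Res P\Big(-\frac1{x^2}+r_0+r_2x^2+r_3x^3+\cdots\Big)=0\qquad\text{for all } r_0,r_2,r_3,\ldots\in\CC.
\end{align}
Thus all first integrals of the KdV hierarchy are encoded in one family of Laurent series, with no reference to a time evolution.

\subsection{Gelfand--Dickey hierarchies}
Let $n\geq2$ and $\p=\p_x$. The $n$-th Gelfand--Dickey (GD) hierarchy is the system
\begin{align}\label{eq:GD}
\frac{\p L}{\p T_k}=\big[(L^{k/n})_+,L\big],\qquad L=\p^n+u_{n-2}\p^{n-2}+\cdots+u_0,
\end{align}
see~\cite{DicBook}. It is the KdV hierarchy for $n=2$ and the Boussinesq hierarchy for $n=3$. A differential polynomial $P(L)$ in $u_0,\dots,u_{n-2}$ is called conserved if it is conserved by every flow. The basic examples are $\res L^{k/n}$, where $\res$ is the coefficient of $\p^{-1}$.

The following problem goes back to Dickey~\cite{Dic03,Dic04}.

\begin{problem}\label{prob}
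Extend the Treves criterion to the GD hierarchies with $n\geq3$.
\end{problem}

Dickey suggested families of Laurent series for this purpose, first of all for the Boussinesq hierarchy, and proved that the first integrals vanish on them. To our knowledge, no sufficient condition was available for any $n\geq3$.

For $\gamma\in\CC$ consider the space
\begin{align}
V_\gamma\coloneqq\CC\cdot\Big(\frac1x+\gamma\Big)\oplus x\,\CC[[x]]\ \subset\ \CC((x)).
\end{align}
Let $\cT_n$ be the set of operators $L$ as in~\eqref{eq:GD}, with coefficients in $\CC((x))$, such that $LV_\gamma\subseteq V_\gamma$ for some $\gamma$. We solve Problem~\ref{prob} as follows.

\begin{theorem}\label{thm:GD}
For any $n\geq2$ and any differential polynomial $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is a conserved density of the $n$-th GD hierarchy.
\item $\Res P(L)=0$ for all $L\in\cT_n$.
\item Up to a total derivative, $P$ is a linear combination of $1$ and $\res L^{k/n}$, $k\geq1$.
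\end{enumerate}
\end{theorem}

\begin{example}
The set $\cT_2$ consists of the operators $\p^2+2w$ with $w$ as in~\eqref{eq:Treves}, and only $\gamma=0$ occurs. The set $\cT_3$ consists of the operators $\p^3+u\p+v$ with
\begin{align}\label{eq:Bsq}
u=-\frac3{x^2}-3\gamma^2+\sum_{k\geq1}\alpha_kx^k,\qquad
v=\frac3{x^3}-\frac{3\gamma}{x^2}+\beta_0+(\alpha_2-\gamma\alpha_1)x+\sum_{k\geq2}\beta_kx^k,
\end{align}
where $\gamma$, $\alpha_k$, $\beta_k$ are arbitrary. One finds these formulas by applying $e^{-\gamma x}Le^{\gamma x}$ to the elements $x^{-1},x,x^2,\dots$ of $V_0$.
\end{example}

In contrast with~\eqref{eq:Treves}, the singular part of~\eqref{eq:Bsq} depends on a parameter. The singular parts used in~\cite{Dic04} are fixed operators, homogeneous under rescaling of $x$. It turns out that conditions of that type cannot be sufficient for the Boussinesq hierarchy.

\begin{proposition}\label{prop:fixed}
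Fix finitely many pairs $(a,b)\in\CC^2$. Let $\mathcal S$ be any set of operators $\p^3+u\p+v$ such that $u-ax^{-2}$ and $v-bx^{-3}$ are power series for one of these pairs. If all conserved densities of the Boussinesq hierarchy have zero residue on $\mathcal S$, then so does some differential polynomial that is not conserved.
\end{proposition}

\subsection{A generalization and the method of proof}
The GD hierarchies are examples of the Dubrovin--Zhang (DZ) hierarchies of cohomological field theories (CohFTs). Our main result, Theorem~\ref{thm:main}, is a residue criterion for the DZ hierarchy of an arbitrary semi-simple CohFT. For a theory of rank $N$ we construct $N$ families of Laurent series with a double pole, and we show that the conserved densities are exactly the differential polynomials whose residues vanish on them. No Lax representation is needed.

The proof is a reduction to $N$ uncoupled copies of the KdV hierarchy, as in the approach of Buryak, Posthuma, and Shadrin to polynomiality~\cite{BPS}. The Laurent series come from tau functions with a simple zero, and the Givental group only moves such a zero. This gives the necessity of the criterion. Sufficiency then has to be checked only for the uncoupled system. There we test a density on multi-soliton solutions with integer wave numbers and apply the residue theorem.

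\subsection{Earlier work and organization of the paper}
The previous steps on the residue criterion are the following.
\begin{itemize}
\item The criterion for KdV is established in~\cite{Tre01}, and a shorter proof is given in~\cite{Dic05}.
\item Treves also treated the modified KdV equation, and proved the necessity of a similar condition for the nonlinear Schr\"odinger hierarchy~\cite{Tre03}.
\item Necessary conditions for higher GD hierarchies are obtained in~\cite{Dic03,Dic04} by the dressing method.
\item Morosi and Pizzocchero~\cite{MP1,MP2} explained the necessity for KdV and AKNS by the fact that the Laurent series are B\"acklund transforms of regular ones. We use their idea in Lemmata~\ref{lem:zero} and~\ref{lem:necessity}.
\end{itemize}

In Section~\ref{sec:DZ} we recall the DZ hierarchies and state the main theorem. In Section~\ref{sec:trivial} we study the uncoupled KdV hierarchies, without using the theorem of Treves. The main theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:GD} we derive Theorem~\ref{thm:GD} and Proposition~\ref{prop:fixed}.

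\section{The residue criterion for Dubrovin--Zhang hierarchies}\label{sec:DZ}

\subsection{Basic notation}
Let $\{c_{g,m}\}$ be a semi-simple CohFT with flat unit on an $N$-dimensional complex vector space with metric $\eta$. Let $e_1,\dots,e_N$ be the basis of idempotents, so that the unit is $\sum_ie_i$, and let $\theta_i\coloneqq\eta(e_i,e_i)\neq0$. The potential is
\begin{align}
F\coloneqq\sum_{2g-2+m>0}\frac{\epsilon^{2g}}{m!}\sum_{\substack{i_1,\dots,i_m\\ p_1,\dots,p_m}}\bigg(\int_{\oM_{g,m}}c_{g,m}(e_{i_1}\otimes\cdots\otimes e_{i_m})\prod_{l=1}^m\psi_l^{p_l}\bigg)\prod_{l=1}^mt^{i_l,p_l}.
\end{align}
We abbreviate pairs $(i,p)$ by $a,b,\dots$, and we put $\p_a\coloneqq\p/\p t^a$ and $\p_x\coloneqq\sum_i\p_{i,0}$.

By~\cite{DZ,BPS}, there are unique expressions $\Omega_{a;b}$, the two-point functions, such that
\begin{align}\label{eq:twopoint}
\p_a\p_bF=\Omega_{a;b}(w;\epsilon),\qquad\text{where } w_{i,k}=\p_x^{k+1}\p_{i,0}F.
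\end{align}
Here $\Omega_{a;b}$ is a power series in $\epsilon^2$. The coefficient of $\epsilon^{2g}$ is a power series in $w_i\coloneqq w_{i,0}$ and a polynomial in $w_{i,k}$, $k\geq1$, homogeneous of degree $2g$ for the grading $\deg w_{i,k}=k$.

Now regard the $w_{i,k}$ as independent variables, with $\p_xw_{i,k}=w_{i,k+1}$. The flows of the DZ hierarchy are the derivations $\p_a$ that commute with $\p_x$ and satisfy $\p_aw_i=\p_x\Omega_{a;i,0}$. The densities $h_a\coloneqq\sum_i\Omega_{a;i,0}$ are conserved, since $\p_ah_b=\p_x\Omega_{a;b}$. We have $h_{i,0}=w_i$, and the string equation gives
\begin{align}\label{eq:string}
Sh_{i,p+1}=h_{i,p},\qquad S\coloneqq\sum_j\theta_j\frac{\p}{\p w_{j,0}}.
\end{align}

\subsection{The long wave parameter}
Let $\cA\coloneqq\CC[w_{i,k}\mid 1\leq i\leq N,\ k\geq0]$. For $a=(i,p)$ and $b=(j,q)$ define
\begin{align}\label{eq:scaling}
F^\hbar\coloneqq\hbar^{-6}F\big(\{\hbar^{2-2d}t^{l,d}\};\hbar^3\big),\qquad
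\Omega^\hbar_{a;b}\coloneqq\hbar^{-2(p+q+1)}\,\Omega_{a;b}\big(\{\hbar^{k+2}w_{l,k}\};1\big).
\end{align}
By the dimension count, $F^\hbar\in\CC[[t]][[\hbar]]$ is the potential at $\epsilon=1$ of the CohFT in which the component of $c_{g,m}$ in $H^{d}$ is multiplied by $\hbar^{d}$. Equation~\eqref{eq:twopoint} and the homogeneity of $\Omega_{a;b}$ give $\p_a\p_bF^\hbar=\Omega^\hbar_{a;b}(w)$ for $w_{i,k}=\p_x^{k+1}\p_{i,0}F^\hbar$.

At $\hbar=0$ we get a sum of rescaled Witten--Kontsevich potentials,
\begin{align}
F^0=\sum_{i=1}^NF^{\mathrm{WK}}\big(\{\theta_i^{(1-p)/3}t^{i,p}\}_{p\geq0}\big).
\end{align}
The linear part of $\p_x^{k+1}\p_{i,0}F^0$ is $\theta_it^{i,k}$ plus a combination of $t^{i,p}$ with $p>k$. This triangularity implies the following fact.

\begin{lemma}\label{lem:indep}
For any $K$, the series $\p_x^{k+1}\p_{i,0}F^0$ with $1\leq i\leq N$ and $k\leq K$ are algebraically independent. They remain so if we set $t^{j,p}=0$ for $p>K$.
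\end{lemma}

It follows that $\Omega^\hbar_{a;b}\in\cA((\hbar))$ contains no negative powers of $\hbar$, since its leading coefficient would otherwise be a relation among these series. By the Witten--Kontsevich theorem~\cite{Kon}, its value at $\hbar=0$ is
\begin{align}\label{eq:uncoupled}
\Omega^0_{i,p;j,q}=\delta_{ij}\,\theta_i^{-p-q}\,\Omega^{\mathrm{KdV}}_{p;q}(w_i),
\end{align}
where $\Omega^{\mathrm{KdV}}_{p;q}$ are the two-point functions of the hierarchy of Equation~\eqref{eq:KdV}.

We define the densities $h_a^\hbar$ and the flows on $\cA[[\hbar]]$ from $\Omega^\hbar_{a;b}$ by the same formulas as above. An element $P\in\cA[[\hbar]]$ is \emph{conserved} if $\p_aP\in\p_x\cA[[\hbar]]$ for all $a$. This is only a rescaling of the original hierarchy. A density $P(w;\epsilon)$, whose coefficient of $\epsilon^d$ has degree $d$, is conserved in the usual sense if and only if
\begin{align}\label{eq:Phbar}
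P^\hbar\coloneqq P\big(\{\hbar^{k+2}w_{i,k}\};1\big)\in\cA[[\hbar]]
\end{align}
is conserved.

\subsection{Tau functions}
Let $B$ be a $\CC$-algebra without zero divisors. Let $\tau\in B[[t]][[\hbar]]$, and assume that $\tau_0\coloneqq\tau|_{\hbar=0}$ is non-zero. Put $w_i[\tau]\coloneqq\p_x\p_{i,0}\log\tau$. We call $\tau$ a \emph{DZ tau function} if
\begin{align}\label{eq:tau}
\p_a\p_b\log\tau=\Omega^\hbar_{a;b}(w[\tau])\quad\text{in } B[[t]][\tau_0^{-1}][[\hbar]]\quad\text{for all } a,b.
\end{align}
A non-zero $\tau\in B[[t]]$ is an \emph{uncoupled tau function} if it satisfies the same equations with $\Omega^0_{a;b}$. We stress that $\tau$ may vanish at $t=0$.

Restriction to the \emph{$x$-axis} means the substitution $t^{i,p}=\delta_{p,0}x$. We say that $\tau$ has a \emph{simple zero} if its restriction to the $x$-axis is $x$ times an invertible series.

\subsection{The criterion}
For $i=1,\dots,N$, let $B_i$ be the polynomial ring in the variables $r_{j,k}$, where $1\leq j\leq N$, $k\geq0$, and $(j,k)\neq(i,1)$. In $B_i$ we set $r_{i,1}\coloneqq0$. Consider $N$-tuples $w^{(i)}$ of Laurent series of the form
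\begin{align}\label{eq:series}
w^{(i)}_j=-\frac{\kappa_j}{x^2}+\delta_{ij}\,\rho\,x+\sum_{k\geq0}r_{j,k}x^k,\qquad
\kappa_j\in\delta_{ij}+\hbar B_i[[\hbar]],\quad\rho\in\hbar B_i[[\hbar]].
\end{align}
For $P\in\cA[[\hbar]]$ we have $P(w^{(i)})\in B_i((x))[[\hbar]]$, so $\Res P(w^{(i)})\in B_i[[\hbar]]$ is well defined.

\begin{theorem}[main theorem]\label{thm:main}
For any semi-simple CohFT the following statements hold.
\begin{enumerate}
\item[(A)] For each $i$ there is a unique $w^{(i)}$ of the form~\eqref{eq:series} such that
\begin{align}\label{eq:finite}
\Res h^\hbar_{j,1}(w^{(i)})=\Res h^\hbar_{j,2}(w^{(i)})=0,\qquad j=1,\dots,N.
\end{align}
It is the restriction of $w[\tau^{(i)}]$ to the $x$-axis, for a DZ tau function $\tau^{(i)}$ over $B_i$ with a simple zero.
\item[(B)] For any $P\in\cA[[\hbar]]$ the following are equivalent:
\begin{enumerate}
\item[(1)] $P$ is conserved.
\item[(2)] $\Res P(w^{(i)})=0$ for $i=1,\dots,N$.
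\item[(3)] $P=\mu+\sum_a\mu^ah^\hbar_a+\p_xQ$, where $Q\in\cA[[\hbar]]$, $\mu,\mu^a\in\CC[[\hbar]]$, and the sum is finite modulo each power of $\hbar$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{example}
Let $c_{g,m}=1+\lambda_1+\cdots+\lambda_g$. Buryak~\cite{Bur} proved that the DZ hierarchy is the intermediate long wave hierarchy in the variable
\[
u=\sum_{g\geq0}\frac{(-\hbar^2/4)^g}{(2g+1)!}\,\p_x^{2g}w.
\]
Since $w=\p_x^2\log\tau$, we have $\kappa_1=1$, and $\rho$ is determined by the conservation of $u^2$. Thus the conserved densities are exactly those that have zero residue on all series
\[
u=-\frac1{x^2+\hbar^2/4}+f(x),\qquad f\in\CC[[x,\hbar]],\quad f\big(\tfrac{\sqrt{-1}}2\hbar\big)=f\big(-\tfrac{\sqrt{-1}}2\hbar\big),
\]
expanded in powers of $\hbar$.
\end{example}

\begin{remark}
Blot, Lewa\'nski, and Shadrin~\cite{BLS} proved that the DZ hierarchy of a semi-simple CohFT is Miura equivalent to its double ramification hierarchy. Their transformation is an automorphism of $\cA[[\hbar]]$ that commutes with $\p_x$. Applying it to $w^{(i)}$, we obtain a residue criterion for the double ramification hierarchy as well.
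\end{remark}

Suppose that all $\Omega_{a;b}$ are polynomials. Then we can put $\epsilon=\hbar=1$ and define tau functions $\tau\in\CC[[t]]$ by~\eqref{eq:tau}. In this case the criterion has a form without formal parameters.

\begin{corollary}\label{cor:poly}
Assume that the two-point functions of a semi-simple CohFT are polynomials. For any $P\in\cA$ the following are equivalent:
\begin{enumerate}
\item $P$ is conserved by the hierarchy with $\epsilon=\hbar=1$.
\item For every tau function $\tau\in\CC[[t]]$ with a simple zero, the restriction of $P(w[\tau])$ to the $x$-axis has zero residue.
\item Up to a total derivative, $P$ is a finite linear combination of $1$ and the $h_a$.
\end{enumerate}
\end{corollary}

\section{The uncoupled KdV hierarchies}\label{sec:trivial}

In this section $\hbar=0$. We denote the reduction of~\eqref{eq:series} modulo $\hbar$ by
\begin{align}
\bar w^{(i)}_j\coloneqq-\frac{\delta_{ij}}{x^2}+\sum_{k\geq0}r_{j,k}x^k\in B_i((x)).
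\end{align}

\subsection{Tau functions with a simple zero}
Recall the Darboux transformation~\cite{AvM,CSY}. Let $\tilde\tau$ be a KdV tau function, and let $\tilde L=\p^2+2\p^2\log\tilde\tau$. The linear system
\begin{align}\label{eq:linear}
\tilde L\phi=0,\qquad\frac{\p\phi}{\p t^p}=\frac{(\tilde L^{p+1/2})_+\,\phi}{(2p+1)!!},\quad p\geq0,
\end{align}
is compatible, and for any non-zero solution $\phi$ the product $\phi\tilde\tau$ is again a KdV tau function.

\begin{lemma}\label{lem:zero}
For each $i$ there is an uncoupled tau function $\tau\in B_i[[t]]$ with a simple zero such that $w[\tau]$ restricts to $\bar w^{(i)}$ on the $x$-axis.
\end{lemma}

\begin{proof}
As in~\cite{MP1}, we look for $v=x^{-1}+s$, with $s=\sum_{k\geq1}s_kx^k$, such that $\frac12(v'-v^2)=\bar w_i^{(i)}$. This amounts to
\[
\Big(\frac k2-1\Big)s_k=r_{i,k-1}+\frac12\sum_{l+m=k-1}s_ls_m,\qquad k\geq1.
\]
For $k=2$ both sides vanish, because $r_{i,1}=0$. We put $s_2=0$ and solve for the other $s_k\in B_i$ recursively.

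The series $\tilde w\coloneqq-\frac12(v'+v^2)=-\frac12(s'+2s/x+s^2)$ has no pole. Let $\tilde\tau$ be a tau function, with $\tilde\tau(0)=1$, of the formal solution of the KdV hierarchy with initial value $\tilde w$. The series $x\exp\int_0^xs$ has logarithmic derivative $v$, so it is annihilated by $\p^2+2\tilde w$. It therefore extends to a power series solution $\phi$ of~\eqref{eq:linear}. Then $\tau_i\coloneqq\phi\tilde\tau$ has a simple zero, and on the $x$-axis $\p^2\log\tau_i=\tilde w+v'=\bar w_i^{(i)}$.

For $j\neq i$, let $\tau_j$ be a KdV tau function with $\tau_j(0)=1$ and initial value $\bar w_j^{(i)}$. By~\eqref{eq:uncoupled}, the product $\tau=\prod_j\tau_j(\{\theta_j^{-p}t^{j,p}\})$ has the required properties.
\end{proof}

\subsection{Symbols}
We use the symbolic calculus of~\cite{GD}. The ring $\cA$ is multigraded by the number of factors with each first index. Let $J=(j_1,\dots,j_m)$, $m\geq1$, be a list of indices in $\{1,\dots,N\}$. Let $P_J$ be the component of $P\in\cA$ spanned by the monomials $w_{j_1,d_1}\cdots w_{j_m,d_m}$. Substitute
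\[
w_j=\sum_{l\colon j_l=j}y_le^{k_lx},\qquad j=1,\dots,N,
\]
in $P$. The coefficient of $y_1\cdots y_m$ has the form $\sigma_J(k)\,e^{(k_1+\cdots+k_m)x}$, where $\sigma_J$ is a polynomial that depends only on $P_J$.

The map $P_J\mapsto\sigma_J$ is an isomorphism onto the space of polynomials invariant under the permutations that preserve $J$. It takes $\p_x$ to multiplication by $\sum_lk_l$. Hence $P_J$ is a total derivative if and only if $\sigma_J$ vanishes on the hyperplane
\[
H\coloneqq\{k_1+\cdots+k_m=0\}.
\]

\subsection{The criterion for the uncoupled system}

\begin{lemma}\label{lem:key}
Let $P\in\cA$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $P$ is conserved by the uncoupled flows $\p_{j,1}$, $j=1,\dots,N$.
\item $\Res P(\bar w^{(i)})=0$ for $i=1,\dots,N$.
\end{enumerate}
Then $P$ is a linear combination of $1$ and the $h^0_a$, up to a total derivative.
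\end{lemma}

For $N=1$, the first case is the uniqueness theorem of~\cite{KMGZ}, and the second case is the sufficiency part of the theorem of Treves.

\begin{proof}
Constants, total derivatives, and all $h^0_a$ satisfy both conditions. For the residues of $h^0_a$ this follows from Lemma~\ref{lem:zero}, since $h^0_a(w[\tau])=\p_x(\p_a\tau/\tau)$. We may therefore subtract these elements from $P$.

We have $h^0_{j,0}=w_j$. For $p\geq1$, the Lenard recursion shows that, modulo total derivatives, $h^0_{j,p}$ is a non-zero multiple of $w_{j,p-1}^2$ plus terms with at least three factors. So we may assume that $P$ has no constant term, no linear terms, and no quadratic terms in a single variable $w_j$. We may also assume that no non-zero component $P_J$ is a total derivative.

Suppose that $P\neq0$, and choose $J=(j_1,\dots,j_m)$ with $P_J\neq0$ and $m$ minimal. Then either $m\geq3$, or $m=2$ and $j_1\neq j_2$. Moreover, $\sigma_J|_H\neq0$.

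\smallskip
\emph{The first case.} Take $j=j_1$. We have $\p_{j,1}w_i=\delta_{ij}\theta_j^{-1}(\frac1{12}w_{j,3}+w_jw_{j,1})$. By the minimality of $m$, the symbol of $(\p_{j,1}P)_J$ is
\[
\frac{\sigma_J(k)}{12\theta_j}\sum_{l\colon j_l=j}k_l^3.
\]
The sum of cubes is not identically zero on $H$. Indeed, if $j_l\neq j$ for some $l$, take $k_1=1$, $k_l=-1$, and all other entries zero. Otherwise $m\geq3$, and we take $k=(1,1,-2,0,\dots,0)$. Hence $\p_{j,1}P$ is not a total derivative, a contradiction.

\smallskip
\emph{The second case.} Integer points are Zariski dense in $H$. So there is an integer point $k\in H$ such that $\sigma_J(k)\neq0$, all $k_l\neq0$, and $k_l+k_{l'}\neq0$ whenever $l\neq l'$ and $j_l=j_{l'}$. Here we use that such pairs $l,l'$ exist only if $m\geq3$. Put $z=e^x$ and
\begin{align}
\tau_j\coloneqq\sum_{I\subseteq\{l\,\mid\,j_l=j\}}\ \prod_{l\in I}y_lz^{k_l}\prod_{\substack{l,l'\in I\\ l<l'}}\Big(\frac{k_l-k_{l'}}{k_l+k_{l'}}\Big)^2,\qquad w_j\coloneqq\p_x^2\log\tau_j.
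\end{align}
By Hirota's formula~\cite{Hir}, each $w_j$ solves~\eqref{eq:KdV} after the substitution $y_l\mapsto y_le^{k_l^3t/12}$.

The product $\Pi\coloneqq\prod_j\tau_j\in\CC[z^{\pm1},y_1,\dots,y_m]$ is square-free. Indeed, it has degree at most one in each $y_l$, so a repeated factor does not depend on $y$, and hence divides $\Pi|_{y=0}=1$. Therefore, for generic $y\in\CC^m$, all zeros of $\Pi$ in $z\in\CC^*$ are simple.

Fix such a $y$, and let $z_0=e^{x_0}$ be a zero of $\Pi$. Exactly one factor $\tau_i$ vanishes at $z_0$. The functions $w_j$ with $j\neq i$ are regular there, and
\[
w_i=-(x-x_0)^{-2}+\sum_{d\geq0}r_d(x-x_0)^d.
\]
We have $r_1=0$, which is the pole condition of~\cite{AMM}. Indeed, $\p_tw_i=\p_x^2(\p_t\tau_i/\tau_i)$ has no term $(x-x_0)^{-2}$, while on the right hand side of~\eqref{eq:KdV} this term has coefficient $r_1$. Thus the expansion of $(w_1,\dots,w_N)$ at $x_0$ is a specialization of $\bar w^{(i)}$. By assumption, the rational form $P(w)\,dz/z$ has zero residue at $z_0$.

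Near $z=0$ each $\tau_j$ is a power of $z$ times a unit, so $w_j$ and all its $x$-derivatives are $O(z)$. Since $P$ has no constant term, the form $P(w)\,dz/z$ is regular at $z=0$.

For small $y$ the function $\Pi$ has no zeros on the unit circle, so
\[
\mathcal I(y)\coloneqq\frac1{2\pi\sqrt{-1}}\oint_{|z|=1}P(w)\,\frac{dz}z
\]
is holomorphic near $y=0$. By the residue theorem it vanishes for generic $y$, and hence identically. On the other hand, $w_j=\sum_{l\colon j_l=j}k_l^2y_lz^{k_l}+O(y^2)$, and every monomial of $P$ has at least $m$ factors. So the coefficient of $y_1\cdots y_m$ in $\mathcal I(y)$ is $\sigma_J(k)\prod_lk_l^2\neq0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Plan of the proof}
The argument has three steps.

\subsubsection{Step 1} We show that the Givental operator, without the dilaton shift, takes every uncoupled tau function to a DZ tau function.

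\subsubsection{Step 2} We apply this operator to the tau functions of Lemma~\ref{lem:zero} and obtain the series $w^{(i)}$. This gives part (A).

\subsubsection{Step 3} We derive part (B) from Lemma~\ref{lem:key} by induction on the order in $\hbar$.

\subsection{Step 1: the Givental action on arbitrary tau functions}
Let $Z^\hbar\coloneqq\exp F^\hbar$. By Teleman's classification~\cite{Tel}, the CohFT is obtained from its degree zero part by the action of an $R$-matrix. On potentials this action is given by Givental's operator~\cite{Giv01}, see also~\cite{BPS,FSZ}. We only need its shape. Up to a factor independent of $t$, we have $Z^\hbar=\exp(X+Y)Z^0$, where
\begin{align}\label{eq:Givental}
X&=\sum_{l\geq1}\hbar^{2l}\bigg(\sum_{i,j}\sum_{p\geq0}A^i_{l,j}\,t^{j,p}\p_{i,p+l}+\sum_{i,j}\sum_{p+q=l-1}C^{i,p;j,q}\,\p_{i,p}\p_{j,q}\bigg),\\
\notag Y&=-\sum_{l\geq1}\hbar^{2l}\sum_{i,j}A^i_{l,j}\,\p_{i,l+1},
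\end{align}
for some constants $A^i_{l,j}$ and $C^{i,p;j,q}$. Put $G\coloneqq\exp X$.

The next statement is in the spirit of~\cite{Giv03,CLPS}, where the Givental operators are used to transport Hirota equations.

\begin{proposition}\label{prop:G}
If $\tau\in B[[t]]$ is an uncoupled tau function, then $G\tau$ is a DZ tau function.
\end{proposition}

\begin{proof}
Fix $a,b$, and let $E[\tau]\coloneqq\p_a\p_b\log G\tau-\Omega^\hbar_{a;b}(w[G\tau])$. We first write $E[\tau]$ in a universal form.

Give $\p_{i,p}$ weight $2p+1$ and $t^{i,p}$ weight $-2p-1$. The coefficient of $\hbar^d$ in $G$ is a differential operator of weight $d$ and of order at most $d$. It can therefore be written as $\sum_Mt^MG_{d,M}(\p)$, where $t^M$ runs over the monomials in $t$ and each $G_{d,M}$ is a polynomial. Consequently, the coefficient of $\hbar^d$ in $E[\tau]$ has the form
\begin{align}\label{eq:universal}
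\sum_Mt^Me_{d,M},
\end{align}
where $e_{d,M}$ is a universal polynomial in the ratios $\p_{a_1}\cdots\p_{a_s}\tau/\tau$. The degree of $e_{d,M}$ is bounded independently of $M$, so the sum is defined in $B[[t]][\tau^{-1}]$.

For an uncoupled tau function, each of these ratios is a universal polynomial in $f_c\coloneqq\p_c\log\tau$ and $w_{i,k}\coloneqq\p_x^kw_i[\tau]$. Thus we can regard $e_{d,M}$ as a polynomial in the variables $f_c$, $w_{i,k}$ that depends neither on $\tau$ nor on $B$. It is enough to show that all these polynomials are zero.

To this end, consider the uncoupled tau functions
\[
\tau_{\lambda,s}\coloneqq e^{\sum\lambda_ct^c}e^{\sum s^c\p_c}Z^0\in\CC[[\lambda,s]][[t]],
\]
where $c$ runs over the pairs $(i,p)$ with $p\leq K$. Let $\mathfrak h$ be the Heisenberg algebra spanned by $1$, $t^c$, and $\p_c$ for all $c$, completed with respect to $\hbar$. By~\eqref{eq:Givental}, the commutator with $X$ preserves $\mathfrak h$, as well as its abelian subalgebra spanned by the $\p_c$. Hence $G\mathfrak hG^{-1}=\mathfrak h$, and $G=e^{Y'}e^{X+Y}$ for some $Y'\in\hbar\mathfrak h$. Moving $G$ to the right, we get
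\[
G\tau_{\lambda,s}=\mathrm{const}\cdot e^{\sum\lambda'_ct^c}\,Z^\hbar(t+s').
\]
Here $\lambda'_c$ and $s'^c$ lie in the ideal $(\lambda,s,\hbar)$, and only finitely many of them are non-zero modulo each power of $\hbar$. Equations~\eqref{eq:tau} hold for $Z^\hbar$, and they are invariant under shifts of $t$ and under multiplication by the exponential of a linear function. So $E[\tau_{\lambda,s}]=0$.

Suppose that $e_{d,M}\neq0$ for some $d$ and $M$. For this $d$, take such an $M$ of minimal degree, and take $K$ so large that $e_{d,M}$ involves only $f_{i,p}$ and $w_{i,k}$ with $p,k\leq K$. The coefficient of $t^M$ in~\eqref{eq:universal}, evaluated for $\tau_{\lambda,s}$, is the value of $e_{d,M}$ at
\[
f_c=\lambda_c+(\p_cF^0)(s),\qquad w_{i,k}=(\p_x^{k+1}\p_{i,0}F^0)(s).
\]
These series are algebraically independent by Lemma~\ref{lem:indep}. So this coefficient is non-zero, a contradiction.
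\end{proof}

\subsection{Step 2: the Laurent series}
Fix $i$, and let $\tau$ be as in Lemma~\ref{lem:zero}. The restriction of $G\tau$ to the $x$-axis lies in $B_i[[x,\hbar]]$, and modulo $\hbar$ it is $x$ times a unit. By the formal implicit function theorem it has a root $x_0\in\hbar B_i[[\hbar]]$. By Proposition~\ref{prop:G},
\[
\tau'\coloneqq e^{x_0\p_x}G\tau
\]
is a DZ tau function with a simple zero, and $\tau'\equiv\tau$ modulo $\hbar$.

On the $x$-axis, each $h^\hbar_a(w[\tau'])=\p_x(\p_a\tau'/\tau')$ is the derivative of a series with at most a simple pole. So it has at most a double pole and zero residue. In particular, for $a=(j,0)$ we get
\[
w_j[\tau']=-\frac{\kappa'_j}{x^2}+\sum_{k\geq0}r'_{j,k}x^k,\qquad\kappa'_j\equiv\delta_{ij},\quad r'_{j,k}\equiv r_{j,k}\pmod\hbar.
\]
The assignment $r_{j,k}\mapsto r'_{j,k}$, for $(j,k)\neq(i,1)$, defines a $\CC[[\hbar]]$-algebra endomorphism of $B_i[[\hbar]]$. It is the identity modulo $\hbar$, so it is an automorphism. Let $\tau^{(i)}$ be obtained by applying its inverse to the coefficients of $\tau'$. Then $w[\tau^{(i)}]$ restricts to a tuple $w^{(i)}$ of the form~\eqref{eq:series}, and
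\begin{align}\label{eq:allres}
\Res h^\hbar_a(w^{(i)})=0\qquad\text{for all } a.
\end{align}

It remains to prove uniqueness. Modulo total derivatives, we have $\theta_jh^0_{j,1}=\frac12w_j^2$ and $\theta_j^2h^0_{j,2}=\frac16w_j^3-\frac1{24}w_{j,1}^2$. For $w=-\kappa x^{-2}+\sum_{k\geq0}r_kx^k$ one computes
\begin{align}\label{eq:tworesidues}
\Res\tfrac12w^2=-\kappa r_1,\qquad\Res\big(\tfrac16w^3-\tfrac1{24}w_x^2\big)=\tfrac12\kappa(\kappa-1)r_3-\kappa r_0r_1.
\end{align}
Suppose that two solutions of~\eqref{eq:finite} agree modulo $\hbar^d$, $d\geq1$. Let $\dot\kappa_j,\dot\rho\in B_i$ be the coefficients of $\hbar^d$ in their difference. They satisfy the linearization of~\eqref{eq:finite} at $\hbar=0$. The first formula in~\eqref{eq:tworesidues} gives $\dot\kappa_jr_{j,1}=0$ for $j\neq i$, and $\dot\rho=0$ for $j=i$. The second formula for $j=i$ then gives $\dot\kappa_ir_{i,3}=0$. Since $B_i$ has no zero divisors, the solutions agree modulo $\hbar^{d+1}$. This proves part (A).

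\subsection{Step 3: the induction}
Statement (3) implies (1) because $\p_ah^\hbar_b=\p_x\Omega^\hbar_{a;b}$, and it implies (2) by~\eqref{eq:allres}.

Conversely, let $P$ satisfy (1) or (2). Then $P|_{\hbar=0}$ satisfies the corresponding condition of Lemma~\ref{lem:key}. So $P|_{\hbar=0}=\mu_0+\sum_a\mu_0^ah_a^0+\p_xQ_0$, with a finite sum. The element
\[
\hbar^{-1}\Big(P-\mu_0-\sum_a\mu_0^ah_a^\hbar-\p_xQ_0\Big)\in\cA[[\hbar]]
\]
again satisfies (1) or (2), respectively. Iterating this procedure, we obtain (3). This proves Theorem~\ref{thm:main}.\qed

\subsection{The polynomial case}
\begin{proof}[Proof of Corollary~\ref{cor:poly}]
As before, (3) implies (1) and (2). Assume that $P$ satisfies (1) or (2). We claim that $P^\hbar$, defined by~\eqref{eq:Phbar}, satisfies the condition with the same number in Theorem~\ref{thm:main}(B). For (1) this is just the rescaling.

For (2), let $\mathbb K$ be the field of fractions of $B_i[[\hbar]]$. By~\eqref{eq:scaling},
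\[
\hat\tau\coloneqq\tau^{(i)}\big(\{\hbar^{2p+1}t^{j,p}\}\big)\in\mathbb K[[t]]
\]
is a tau function of the polynomial hierarchy with a simple zero. On the $x$-axis, $P(w[\hat\tau])$ is the series $P^\hbar(w^{(i)})$ with $x$ replaced by $\hbar x$. Let $\mathbb K_0\subset\CC$ be the countable field generated by the coefficients of $P$ and of all $\Omega_{a;b}$. The coefficients of $\hat\tau$ generate a countable extension of $\mathbb K_0$, which can be embedded in $\CC$ over $\mathbb K_0$. So condition (2) applies to $\hat\tau$, and $\Res P^\hbar(w^{(i)})=0$.

By Theorem~\ref{thm:main}, $P^\hbar=\mu+\sum_{j,p}\mu^{j,p}h^\hbar_{j,p}+\p_xQ$. Equation~\eqref{eq:string} also holds for $h^\hbar_{j,p}$. Since $P^\hbar$ is a polynomial, $S^MP^\hbar=0$ for some $M$, and therefore
\[
\sum_j\sum_{p\geq M}\mu^{j,p}h^\hbar_{j,p-M}\in\CC[[\hbar]]+\p_x\cA[[\hbar]].
\]
The densities $h^0_{j,p}$ are linearly independent modulo $\CC+\p_x\cA$, since they become non-zero multiples of $w_j^{p+1}$ when all derivatives are set to zero. Looking at the lowest power of $\hbar$, we conclude that $\mu^{j,p}=0$ for all $p\geq M$.

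Undoing the rescaling, we see that $P$ lies in the $\CC((\hbar))$-span of $1$, finitely many $h_a$, and total derivatives. All these elements are defined over $\CC$, so (3) follows.
\end{proof}

\section{Application to the Gelfand--Dickey hierarchies}\label{sec:GD}

\subsection{The shifted Witten class}
We recall some standard facts from~\cite{DicBook}. A tau function of the $n$-th GD hierarchy is a series $\tau(T)$, with $T_1=x$, that does not depend on $T_n,T_{2n},\dots$. Its second logarithmic derivatives are universal differential polynomials in the coefficients of $L$, and $\p_{T_1}\p_{T_k}\log\tau=\res L^{k/n}$. The densities $\res L^{k/n}$ with $k=1,\dots,n-1$ freely generate the differential algebra of the coefficients of $L$. The wave function
\begin{align}\label{eq:wave}
\Psi\coloneqq\frac{\tau(T_1-z^{-1},T_2-\frac12z^{-2},\dots)}{\tau(T)}\,e^{\sum T_kz^k}=We^{\sum T_kz^k},\qquad W=1+\sum_{k\geq1}\varphi_k\p^{-k},
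\end{align}
satisfies
\begin{align}\label{eq:Sato}
L=W\p^nW^{-1},\qquad\p_{T_2}\Psi=\big(\p^2+2(\p^2\log\tau)\big)\Psi.
\end{align}

By the theorem of Faber, Shadrin, and Zvonkine~\cite{FSZ}, the two-point functions of Witten's $n$-spin CohFT are those of the $n$-th GD hierarchy, up to a rescaling of the times. This CohFT is not semi-simple, but its shift by a generic vector $v$ is a semi-simple CohFT with flat unit~\cite{PPZ}.

Let $F$ and $F^v$ be the potentials of the two theories. The comparison of descendants and ancestors~\cite{KM,Giv01} states that $F(v+t)$ and $F^v(\bar t\,)$ differ by terms of degree at most two in $t$. Here $t\mapsto\bar t$ is a linear change such that $\p/\p t^{\alpha,p}-\p/\p\bar t^{\alpha,p}$ is a combination of the $\p/\p\bar t^{\beta,q}$ with $q<p$.

Hence the two-point functions of the shifted theory are polynomials. Its flows span the same space as the GD flows, and its densities $h_a$, together with $1$, span the same space as $1$ and the $\res L^{k/n}$. Its tau functions become GD tau functions after the linear change of times and multiplication by the exponential of a quadratic form. These operations preserve the $x$-axis and the property of having a simple zero. So Corollary~\ref{cor:poly} gives the following statement.

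\begin{corollary}\label{cor:GDtau}
Statements (1) and (3) of Theorem~\ref{thm:GD} are equivalent. They hold if $\Res P(L)=0$ for every $L$ that comes from a GD tau function with a simple zero by restriction to the $x$-axis.
\end{corollary}

\subsection{Operators that preserve \texorpdfstring{$V_\gamma$}{V}}
Let $D_\pm\coloneqq\p-\gamma\pm x^{-1}$. For $\gamma=0$ we have $D_\pm x^m=(m\pm1)x^{m-1}$, and the general case is obtained by conjugation with $e^{\gamma x}$. Hence
\begin{align}\label{eq:D}
D_+D_-=(\p-\gamma)^2,\qquad V_\gamma=D_-\CC[[x]]=\{f\in\CC((x))\mid D_+f\in\CC[[x]]\}.
\end{align}
Call a pseudo-differential operator \emph{regular} if its coefficients lie in $\CC[[x]]$.

\begin{lemma}\label{lem:necessity}
An operator $L$ with coefficients in $\CC((x))$ preserves $V_\gamma$ if and only if $D_+LD_+^{-1}$ is regular. In this case $\Res\res L^{k/n}=0$ for all $k$.
\end{lemma}

\begin{proof}
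By~\eqref{eq:D}, $L$ preserves $V_\gamma$ if and only if the differential operator $D_+LD_-$ preserves $\CC[[x]]$. Applying the latter operator to $1,x,x^2,\dots$, we see that this happens exactly when it is regular. Since $D_+LD_+^{-1}=D_+LD_-(\p-\gamma)^{-2}$, the first claim follows.

If the monic operator $D_+LD_+^{-1}$ is regular, then so are its fractional powers $D_+L^{k/n}D_+^{-1}$. Furthermore,
\[
\res L^{k/n}=\res\big(D_+L^{k/n}D_+^{-1}\big)+\res\big[D_+^{-1},D_+L^{k/n}\big].
\]
The first term is a power series. The second term is the $x$-derivative of a Laurent series, as is the case for any commutator. So both terms have zero residue in $x$.
\end{proof}

\begin{lemma}\label{lem:simplezero}
If a GD tau function has a simple zero, then the restriction of its operator $L$ to the $x$-axis belongs to $\cT_n$.
\end{lemma}

\begin{proof}
We expand the wave function at its pole, as in~\cite{Kri}. Set $T_2=y$ and $T_k=0$ for $k\geq3$. Then $\tau$ is $x-q(y)$ times a unit, with $q(0)=0$. By~\eqref{eq:wave},
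\[
\Psi=\frac{\Psi_{-1}}{x-q}+\Psi_0+O(x-q),\qquad\Psi_{-1},\Psi_0\in\CC((z^{-1}))[[y]].
\]
We have $2\p^2\log\tau=-2(x-q)^{-2}+O(1)$. Comparing the coefficients of $(x-q)^{-2}$ in the second equation in~\eqref{eq:Sato}, we get $q'\Psi_{-1}=-2\Psi_0$.

Now set $y=0$ and $\gamma\coloneqq-q'(0)/2$. Then $\Psi_0=\gamma\Psi_{-1}$, so $D_+\Psi=(D_+W)e^{xz}$ has no pole at $x=0$. Hence the monic operator $D_+W$ is regular, and so is
\[
D_+LD_+^{-1}=(D_+W)\,\p^n\,(D_+W)^{-1}.
\]
It remains to apply Lemma~\ref{lem:necessity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GD}]
Statements (1) and (3) are equivalent by Corollary~\ref{cor:GDtau}. Statement (3) implies (2) by Lemma~\ref{lem:necessity}. Statement (2) implies (3) by Lemma~\ref{lem:simplezero} and Corollary~\ref{cor:GDtau}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:simplezero} shows that $-2\gamma$ is the velocity of the pole along the flow $T_2$. For $n=2$ this flow is trivial, which explains why $\gamma$ does not appear in~\eqref{eq:Treves}.
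\end{remark}

\subsection{Fixed singular parts}
\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
In the variables $u$ and $\tilde v\coloneqq v-\frac12u_x$, the flow $T_2$ reads
\[
u_{T_2}=2\tilde v_x,\qquad\tilde v_{T_2}=-\tfrac16u_{xxx}-\tfrac23uu_x.
\]
Up to constant factors and total derivatives, the densities $\res L^{4/3}$ and $\res L^{5/3}$ are $u\tilde v$ and $\tilde v^2+\frac1{12}u_x^2-\frac19u^3$. For an operator in $\mathcal S$ we write
\[
u=\frac a{x^2}+\sum_{k\geq0}\alpha_kx^k,\qquad\tilde v=\frac{\tilde b}{x^3}+\sum_{k\geq0}\beta_kx^k,\qquad\tilde b\coloneqq a+b.
\]
The residues of the two densities are
\[
R_4=a\beta_1+\tilde b\alpha_2,\qquad R_5=2\tilde b\beta_2-\big(a+\tfrac13a^2\big)\alpha_3-\tfrac23a\,\alpha_0\alpha_1,
\]
and they vanish on $\mathcal S$. We can ignore the pair $(a,b)=(0,0)$, since it imposes no conditions.

Give $\p_x^ku$ and $\alpha_k$ weight $k+2$, and give $\p_x^k\tilde v$ and $\beta_k$ weight $k+3$. The ring of differential polynomials and the ring $\CC[\alpha,\beta]$ have the same Hilbert series
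\[
\chi(q)=\prod_{k\geq2}(1-q^k)^{-1}\prod_{k\geq3}(1-q^k)^{-1}.
\]
The space of differential polynomials modulo constants and total derivatives has Hilbert series $(1-q)(\chi-1)$.

The polynomials $R_4,R_5$ have weights $4$ and $5$, and they form a regular sequence. Indeed, if $a=0$, they are non-zero multiples of $\alpha_2$ and $\beta_2$. If $a\neq0$, then $R_4$ eliminates $\beta_1$, and $R_5$ is a non-zero polynomial in the remaining variables. So $\CC[\alpha,\beta]/(R_4,R_5)$ has Hilbert series $(1-q^4)(1-q^5)\chi$.

Let $M$ be the number of pairs $(a,b)$. The residue defines a linear map, lowering the weight by one, from differential polynomials modulo constants and total derivatives to the direct sum of these $M$ quotient rings. Every element of its kernel has zero residue on $\mathcal S$. Suppose that the kernel contains only conserved densities. By Theorem~\ref{thm:GD} it then has dimension at most one in each weight, and for $0<q<1$ we get
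\[
(1-q)\big(\chi(q)-1\big)\leq\frac1{1-q}+Mq(1-q^4)(1-q^5)\chi(q).
\]
Divide by $(1-q)\chi(q)$ and let $q\to1$. Since $(1-q)^2\chi(q)\to\infty$, the left hand side tends to $1$ and the right hand side tends to $0$. This contradiction proves the proposition.
\end{proof}

\end{document}
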